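\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cT{{\mathcal T}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ra}{\mathsf{r}}
\newcommand{\so}{\mathsf{s}}
\numberwithin{equation}{section}

\begin{document}

\title[Interchanging endomorphisms and transfer operators]{Interchanging
endomorphisms and transfer operators in semigroup crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Larsen showed that in certain crossed products by abelian semigroups the
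endomorphisms $\alpha_s$ and the transfer operators $L_s$ can be
interchanged without changing the algebra. We find the exact condition for
this: $\alpha_s\circ L_s$ should have dense range in the hereditary
subalgebra generated by the range of $\alpha_s$. The condition is
sufficient over every monoid. It is necessary for the existence of any
graded isomorphism fixing the coefficient algebra, over totally ordered
semigroups as soon as that algebra embeds, and over Ore semigroups if the
transfer operators are almost faithful or have dense range. Over every
cancellative abelian monoid which is not totally ordered, embedding alone
does not make the condition necessary.
\end{abstract}
\maketitle

An endomorphism $\alpha$ of a $C^*$-algebra $A$ gives rise to two kinds of
crossed product. The older kind, see \cite{S, LR}, is generated by $A$ and
an operator $U$ with $UaU^*=\alpha(a)$. Exel's \cite{E} depends on a
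transfer operator $L$, and is generated by $A$ and an operator $V$ with
$V^*aV=L(a)$. Exel proved that the two agree for injective endomorphisms
with hereditary range \cite[Theorem 4.7]{E}. Larsen \cite{Lar} extended the
construction and this result to abelian semigroups $S$. Her main theorem
\cite[Theorem 4.7]{Lar} says that if $A$ is unital, $\beta$ is an action by
unital endomorphisms, and $L$ is an action by transfer operators which are
themselves endomorphisms and satisfy $\beta_s\circ L_s=\id$, then
$A\rtimes_{L,\beta}S\cong A\rtimes_{\beta,L}S$.

Further results of this type are now known. Complete transfer operators
were studied in \cite{ABL}, and over totally ordered abelian semigroups in
\cite{KL}. Kwa\'sniewski placed both kinds of crossed product in a theory of
crossed products by a completely positive map, and proved that they agree
for a single endomorphism of an arbitrary $C^*$-algebra if $\alpha(A)$ is
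hereditary and $\alpha\circ L$ is a conditional expectation onto it
\cite[\S4]{K2}. He obtained the same symmetry for corner interactions
\cite{K1}; see also Sehnem's work on product systems of two-sided Hilbert
bimodules \cite{Se}. These results give sufficient conditions, and the
isomorphisms match the generators. That an isomorphism sending $U$ to $V$
forces $\alpha(A)$ to be hereditary is a one-line computation. But the
structure which a crossed product carries consists of the coefficient
algebra and the dual action, and these do not determine the generators. We
know of no earlier converse for isomorphisms which preserve only this
structure. If the coefficient algebra is allowed to change there is none:
under mild hypotheses an Exel crossed product is a Stacey crossed product
of its core \cite{HR}.

Here we remove the hypotheses of Larsen's theorem and prove a converse.
The algebra $A\rtimes_{L,\alpha}S$ makes sense for any monoid $S$, any
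$C^*$-algebra $A$ and any transfer operators, multiplicative or not. We call
an isomorphism onto $A\rtimes_{\alpha,L}S$ a \emph{swap} if it fixes $A$ and
respects the gradings. Theorem~\ref{main} says that a swap exists whenever
each $\alpha_s\circ L_s$ has dense range in the hereditary subalgebra
generated by $\alpha_s(A)$, and that this condition is also necessary in
three situations: $S$ is totally ordered and $A$ embeds in the crossed
product; $S$ is an Ore semigroup and the $L_s$ are almost faithful; $S$ is an
Ore semigroup and the $L_s$ have dense range. No finite index or
separability assumption is made. In particular we obtain converses to the
theorems of Larsen, Exel and Kwa\'sniewski on endomorphisms quoted above.
One would like the equivalence to hold over every abelian semigroup as soon
as $A$ embeds. Theorem~\ref{dichotomy} shows that among cancellative abelian
monoids this is true exactly for the totally ordered ones.

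The idea behind the converse is that a swap puts $U_s$ and $V_s$ in the same
algebra, where $U_s^*V_s$ is essentially an isometry of degree zero
commuting with $A$. We must show that it is unitary. For inclusions of
finite index, finiteness of relative commutants is familiar, cf.~\cite{KPW}.
We obtain the finiteness that we need from the swap itself, by means of an
inequality of Pimsner--Popa type \cite{PP} on the commutant of $A$.

Section~\ref{systems} introduces the two crossed products and states the main
theorem, and section~\ref{sufficiency} proves sufficiency. In
section~\ref{common} we study $C^*$-algebras which are generated in both
ways, and in section~\ref{necessity} we deduce necessity.
Section~\ref{applications} contains the corollaries and the counterexamples.

\section{The two crossed products of $(A,S,\alpha,L)$}\label{systems}

Let $S$ be a monoid with identity $e$. A \emph{system} $(A,S,\alpha,L)$
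consists of a $C^*$-algebra $A$, endomorphisms $\alpha_s$ of $A$ and positive
linear maps $L_s:A\to A$ such that $\alpha_e=L_e=\id$ and
$$
\alpha_{st}=\alpha_s\circ\alpha_t,\qquad L_{st}=L_t\circ L_s,\qquad
L_s(\alpha_s(a)b)=aL_s(b)
$$
for $s,t\in S$ and $a,b\in A$. We do not assume that $A$ is unital or that
the maps are extendible. A bar over a set denotes its closed linear span.

Since $L_s\circ\alpha_s$ is a positive $A$-bimodule map, it is multiplication
by a positive central multiplier $h_s$ of $A$; in the unital case
$h_s=L_s(1)$. If $a\geq0$ and $(u_\lambda)$ is an approximate unit, then
$0\leq u_\lambda L_s(a)u_\lambda\leq\Vert a\Vert h_su_\lambda^2$. Hence
$$
I_s:=\overline{L_s(A)}=\overline{h_sA}.
$$
This ideal is orthogonal to $\ker\alpha_s$, because $h_s\ker\alpha_s=0$.

\begin{definition}
The pair $(\alpha_s,L_s)$ is \emph{reversible} if $\alpha_s(A)$ is a
hereditary subalgebra of $A$ and $\alpha_s(I_s)=\alpha_s(A)$. The system is
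reversible if this holds for every $s\in S$.
\end{definition}

Equivalently,
$\overline{\alpha_s(L_s(A))}=\overline{\alpha_s(A)A\alpha_s(A)}$. In this case
$A=I_s\oplus\ker\alpha_s$. The word is borrowed from Kwa\'sniewski's
terminology for endomorphisms with hereditary range and complemented
kernel, cf.~\cite{K2}.

\subsection{The crossed product $A\rtimes_{\alpha,L}S$}

Let $X_s$ be the Hausdorff completion of $A$ for the inner product
$\langle a,b\rangle=L_s(a^*b)$, with right action $a\cdot b=a\alpha_s(b)$ and
with left action $\phi_s$ given by multiplication. The maps
$(a,b)\mapsto a\alpha_s(b)$ induce isomorphisms
$X_s\otimes_AX_t\cong X_{st}$ and make $X$ a product system \cite{F}. This is
the computation in \cite[Proposition 2.1]{Lar}, where commutativity of $S$
serves only to give $L_{st}=L_t\circ L_s$. Following \cite{BR}, we call $L_s$
\emph{almost faithful} if $\phi_s$ is injective, that is, if $L_s$ vanishes on
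no non-zero ideal. Put
$$
K_s:=\overline{A\alpha_s(A)A}\cap\phi_s^{-1}(\cK(X_s)).
$$
In accordance with \cite[Proposition 3.3]{Lar}, we define
$A\rtimes_{\alpha,L}S$ to be the universal $C^*$-algebra for Toeplitz
representations $\psi$ of $X$ which are coisometric, meaning that
$\psi^{(s)}(\phi_s(a))=\psi_e(a)$ for $s\in S$ and $a\in K_s$. Here
$\psi^{(s)}(\theta_{x,y})=\psi_s(x)\psi_s(y)^*$.

The Toeplitz representations on $H$ for which $\pi=\psi_e$ is
non-degenerate correspond to the pairs $(\pi,V)$, where $V:S\to B(H)$ is
unital and multiplicative and
\begin{enumerate}
\item[(TC1)] $V_s\pi(a)=\pi(\alpha_s(a))V_s$,
\item[(TC2)] $V_s^*\pi(a)V_s=\pi(L_s(a))$
\end{enumerate}
for $a\in A$. The correspondence is given by $\psi_s(a)=\pi(a)V_s$ and
$V_s\pi(a)\eta=\psi_s(\alpha_s(a))\eta$. Note that
$V_s^*V_s=\overline\pi(h_s)$. For $a\in K_s$ the operators $\pi(a)$ and
$\psi^{(s)}(\phi_s(a))$ agree on $\overline{\pi(A)V_sH}$, and the second
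vanishes on the orthogonal complement. So, as in \cite[Lemma 1.9]{FMR},
$\psi$ is coisometric if and only if for all $s$
\begin{enumerate}
\item[(TC3)] $\pi(K_s)H\subset\overline{\pi(A)V_sH}$.
\end{enumerate}

\subsection{The crossed product $A\rtimes_{L,\alpha}S$}

Consider the pairs $(\pi,U)$, where $\pi$ is a non-degenerate representation
of $A$ on $H$, $U:S\to B(H)$ is unital and multiplicative, and
\begin{enumerate}
\item[(SC1)] $U_s\pi(a)U_s^*=\pi(\alpha_s(a))$ for $a\in A$,
\item[(SC2)] $U_s^*U_s\pi(a)=\pi(a)$ for $a\in I_s$.
\end{enumerate}
By (SC1) alone, $U_sU_s^*$ is the projection onto
$\overline{\pi(\alpha_s(A))H}$, which lies in $\pi(A)''$, and
\begin{equation}\label{intertwine}
U_s\pi(a)=\pi(\alpha_s(a))U_s;
\end{equation}
to see this, multiply the difference on the right by its adjoint. In
particular $U_s^*U_s$ is a projection commuting with $\pi(A)$.

We define $A\rtimes_{L,\alpha}S$ to be the $C^*$-algebra generated by the
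operators $U_s\pi(a)$ for a universal such pair. The universal $U_s$ are left
multipliers of this algebra, so each of its non-degenerate representations
comes from a pair $(\pi,U)$. If every $L_s$ has dense range, then the $U_s$
are isometries and $A\rtimes_{L,\alpha}S$ is the usual semigroup crossed
product $A\rtimes_\alpha S$.

\begin{remark}\label{agrees}
Suppose that the $L_s$ are endomorphisms and that $\alpha_s$ is a transfer
operator for $L_s$. This is the situation in which $A\rtimes_{L,\alpha}S$ is
defined in \cite{Lar}, and the two definitions agree, the generators there
being our $U_s^*$. Indeed, (TC2) for the interchanged system is (SC1), and
(TC1) follows from
$$
\pi(bL_s(a))U_s^*=U_s^*\pi(\alpha_s(b)a)=\pi(b)U_s^*\pi(a).
$$
On the bimodule of the interchanged system $bc^*$ acts as $\theta_{b,c}$, so
its ideal $K_s$ is our $I_s$ and coisometry is (SC2). Moreover, the identity
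$a\alpha_s(b)=\alpha_s(L_s(a)b)$ shows that $\alpha_s(A)$ is an ideal equal to
$\alpha_s(I_s)$. Thus all these systems are reversible.
\end{remark}

\subsection{The main theorem}

Let $G$ be the enveloping group of $S$. We give the generators $\pi(a)V_s$
and $U_s\pi(a)$ degree $s$, and their adjoints degree $s^{-1}$. A word in the
generators and their adjoints then has a degree in $G$, and in either
crossed product the \emph{subspace of degree $g$} is the closed span of the
words of degree $g$. For abelian $G$ these are the spectral subspaces of the
dual action.

\begin{definition}
A \emph{swap} is an isomorphism $A\rtimes_{L,\alpha}S\to A\rtimes_{\alpha,L}S$
which intertwines the canonical homomorphisms from $A$, and for every
$g\in G$ maps the subspace of degree $g$ onto the subspace of degree $g$.
\end{definition}

\begin{theo}\label{main}
Every reversible system $(A,S,\alpha,L)$ admits a swap. Conversely, suppose
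that $S$ is a submonoid of $G$ and that one of the following holds:
\begin{enumerate}
\item[(I)] $G=S\cup S^{-1}$, and $A$ embeds in $A\rtimes_{\alpha,L}S$;
\item[(II)] $G=SS^{-1}$, and every $L_s$ is almost faithful;
\item[(III)] $G=S^{-1}S$, and every $L_s$ has dense range.
\end{enumerate}
If the system admits a swap, then it is reversible.
\end{theo}

By Remark~\ref{agrees}, the first assertion contains the isomorphism of
\cite[Theorem 4.7]{Lar}. The conditions on $G$ in (II) and (III) hold for
every cancellative abelian monoid.

\section{The swap of a reversible system}\label{sufficiency}

In this section we fix a non-degenerate representation $\pi$ of $A$ on $H$
and suppress it from the notation. Let $z_s$ be the support projection of
$h_s$. It is the projection onto $\overline{I_sH}$, and is central in $A''$.
When $h_s$ is a projection, the next lemma is essentially contained in
\cite[\S4]{K2}.

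\begin{lemma}\label{one_fibre}
Suppose that $(\alpha_s,L_s)$ is reversible. Then
$U_s\mapsto V_s:=U_sh_s^{1/2}$ is a bijection from the operators satisfying
\textup{(SC1)--(SC2)} onto those satisfying \textup{(TC1)--(TC3)}, and
$U_s^*U_s=z_s$.
\end{lemma}

\begin{proof}
We drop the index $s$. Let $U$ satisfy (SC1)--(SC2). By (\ref{intertwine}),
$U$ vanishes on $\overline{(\ker\alpha)H}=(1-z)H$, so $U^*U=z$. Thus
$V=Uh^{1/2}$ is a polar decomposition, and the map is injective. Condition
(TC1) follows from (\ref{intertwine}). Given $a,b,c\in A$, there is $d\in A$
with $\alpha(b)a\alpha(c)=\alpha(d)$, and then
$$
bV^*aVc=V^*\alpha(d)V=hd=L(\alpha(d))=bL(a)c.
$$
This gives (TC2), and (TC3) holds because
$\overline{VH}=UH=\overline{\alpha(A)H}$.

Now let $V$ satisfy (TC1)--(TC3), and let $V=Uh^{1/2}$ be its polar
decomposition. Then $U^*U=z$, which gives (SC2). Let $b,c\in A$, and take
$x$ in the dense subset $A\alpha(A)$ of $X$. Writing
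$\alpha(c^*)x=\alpha(d)$, we have
$$
\theta_{\alpha(b),\alpha(c)}(x)=\alpha(b)\alpha(hd)=\alpha(hbc^*)x.
$$
So $\alpha(hbc^*)\in K$, and coisometry gives
$$
\alpha(hbc^*)=\alpha(b)VV^*\alpha(c^*)=Vbc^*V^*=U(hbc^*)U^*.
$$
Hence (SC1) holds on $I$. On $\ker\alpha$ both of its sides vanish.
\end{proof}

\begin{prop}\label{swap_exists}
A reversible system over an arbitrary monoid admits a swap.
\end{prop}

\begin{proof}
For every $s\in S$ let $U_s$ and $V_s$ correspond as in
Lemma~\ref{one_fibre}. Clearly $U_e=V_e$. We claim that $V_sV_t=V_{st}$ if
and only if $U_sU_t=U_{st}$.

Since $U_tU_t^*\in A''$, the formula $\kappa(x)=U_t^*xU_t$ defines a normal
homomorphism $A'\to A'$ with $xU_t=U_t\kappa(x)$ and $\kappa(1)=z_t$. Therefore
$$
V_sV_t=U_sU_t\,m,\qquad m:=\kappa(h_s)^{1/2}h_t^{1/2}.
$$
The two factors of $m$ commute, so $m$ is positive with support projection
$\kappa(z_s)z_t=\kappa(z_s)=(U_sU_t)^*U_sU_t$. Thus we have found the polar
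decomposition of $V_sV_t$. By (TC2),
$(V_sV_t)^*aV_sV_t=V_{st}^*aV_{st}$ for all $a\in A$, so $m=\vert V_{st}\vert$.
The claim follows from uniqueness of polar decompositions.

We now have a bijection between the two classes of pairs. For
corresponding pairs,
$$
\overline{AV_s}=\overline{AV_sA}=\overline{AU_sI_s}=\overline{AU_sA}.
$$
The universal properties therefore give an isomorphism which sends
$U_sh_s^{1/2}a$ to $V_sa$, and it is a swap.
\end{proof}

\section{Common realisations}\label{common}

\begin{definition}
A \emph{common realisation} of $(A,S,\alpha,L)$ is a $C^*$-algebra $B$ which
contains $A$ as a non-degenerate subalgebra and acts on $H$ in its universal
representation, together with unital multiplicative maps $U,V:S\to B(H)$
such that
\begin{enumerate}
\item[(i)] \textup{(TC1)}, \textup{(TC2)} and \textup{(SC1)} hold;
\item[(ii)] $B$ is generated by the operators $aV_s$;
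\item[(iii)] for each $g\in G$, the words of degree $g$ formed from the
$aV_s$ and those formed from the $U_sa$ have the same closed span $B_g$.
\end{enumerate}
\end{definition}

If there is a swap, then every quotient of $A\rtimes_{\alpha,L}S$ in which
$A$ embeds is a common realisation. We fix a common realisation for the
rest of this section, and put $M=A''$ and $N=A'$.

\begin{lemma}\label{domination}
Let $b\in B$ and $\eta\in H$. Let $(c_n)$ be a sequence of contractions in
$M$, and $(y_n)$ a sequence of mutually orthogonal projections in $N$. Then
$\Vert y_nbc_n\eta\Vert\to0$.
\end{lemma}

\begin{proof}
Call $b\in B(H)$ \emph{dominated} if there is a positive linear map
$\Psi:N\to N$ such that
$$
b^*yb\leq\Psi(y)\quad\text{for all positive }y\in N.
$$
If $b_1,b_2$ are dominated by $\Psi_1,\Psi_2$, then $b_1+b_2$ is dominated by
$2\Psi_1+2\Psi_2$ and $b_1b_2$ by $\Psi_2\circ\Psi_1$. An element $a\in A$ is
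dominated by $\Vert a\Vert^2\id$. The operator $V_s$ is dominated because
$V_s^*NV_s\subset N$ by (TC1).

We claim that $V_s^*$ is dominated too. The map
$a\otimes\zeta\mapsto aV_s\zeta$ identifies $X_s\otimes_AH$ with the
$A$-invariant subspace $\overline{AV_sH}$. For $y\in N$, let $\Theta(y)$ act as
$1\otimes y$ on this subspace and as $0$ on its complement. Then
$\Theta:N\to N$ is a homomorphism with $\Theta(y)V_s=V_sy$. For $y\geq0$,
$$
V_syV_s^*=\Theta(y^{1/2})V_sV_s^*\Theta(y^{1/2})\leq\Vert V_s\Vert^2\Theta(y),
$$
as claimed.

So the dominated elements of $B$ are dense, and it suffices to treat one
of these. Since $c_n$ commutes with $\Psi(y_n)$,
$$
\Vert y_nbc_n\eta\Vert^2\leq\langle\Psi(y_n)c_n\eta,c_n\eta\rangle
\leq\langle\Psi(y_n)\eta,\eta\rangle,
$$
and the sum of the right-hand sides is at most
$\langle\Psi(1)\eta,\eta\rangle$.
\end{proof}

We call a representation \emph{admissible} if it is a direct sum of
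irreducible representations, each equivalence class occurring finitely
often. A non-degenerate representation is admissible exactly when its
commutant is a direct product of matrix algebras. Empty sums and products
are allowed.

\begin{prop}\label{admissible}
Let $t\in S$, and let $\tau$ be an irreducible representation of $A$ on
$H_\tau$. Then the following are admissible:
\begin{enumerate}
\item the essential part of $\tau\circ\alpha_t$;
\item the representation of $A$ on $X_t\otimes_AH_\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $t$. States of $A$ extend to $B$, so we may take $H_\tau$ to
be an $A$-invariant subspace of $H$. Restriction to $H_\tau$ identifies a
direct summand of $M$ with $B(H_\tau)$. Fix a unit vector $\eta\in H_\tau$.
Both parts use Lemma~\ref{domination} with $b=aU^*$, which lies in $B$.

(1) The partial isometry $U^*$ maps $\overline{\alpha(A)H_\tau}=UU^*H_\tau$
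unitarily onto $H_1:=U^*H_\tau$, and intertwines $\alpha(a)$ with $a$. Let
$N_1$ be the commutant of $A\vert_{H_1}$, a corner of $N$. For $a\geq0$ in $A$
and $\delta>0$, let $f$ be the spectral projection of $a\vert_{H_1}$ for
$[\delta,\infty)$, and let $\tilde f\in N_1$ be its central support. If
$y\in N_1\tilde f$ is a non-zero projection, then $yf\neq0$, and hence
$\Vert ya\vert_{H_1}\Vert\geq\delta$. Every unit vector of $H_1$ has the form
$U^*c\eta$ for a contraction $c\in M$, so
$\Vert yaU^*c\eta\Vert\geq\delta/2$ for some such $c$. By
Lemma~\ref{domination}, $N_1\tilde f$ contains no infinite orthogonal family
of non-zero projections, and is therefore finite-dimensional. The central
projections $\tilde f$ have supremum $1$ in $N_1$, which proves (1).

(2) Let $p$ be the minimal projection of $M$ with $p\eta=\eta$, so that
$pxp=\langle x\eta,\eta\rangle p$ for $x\in M$. The map $x\mapsto UxU^*$ is a
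normal endomorphism of $M$ extending $\alpha$. So $q:=UpU^*$ is a projection
in $M$, and $U^*q=pU^*$ and $Vp=qV$.

We claim that $qMq$ is a product of matrix algebras. If not, it has a
non-zero direct summand which is an infinite type I factor or has no
minimal projections. In either case there are a unit vector $\xi\in qH$ and
contractions $c_n\in qMq$ for which $(c_n\xi)$ is an orthonormal sequence:
use matrix units in the first case, and Rademacher symmetries in a
diffuse abelian subalgebra in the second. The vectors
$\zeta_n:=U^*c_n\xi$ are orthonormal and lie in $pH$. Hence
$$
\langle x\zeta_n,\zeta_k\rangle=\delta_{n,k}\langle x\eta,\eta\rangle
\quad\text{for }x\in M.
$$
The projections $y_n\in N$ onto $\overline{A\zeta_n}$ are thus mutually
orthogonal, and
$\Vert y_naU^*c_n\xi\Vert=\Vert a\zeta_n\Vert=\Vert a\eta\Vert$ for all
$a\in A$. This contradicts Lemma~\ref{domination}, and the claim is proved.

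The representation in (2) is equivalent to the restriction of $A$ to
$H_2:=\overline{AVH_\tau}=\overline{MV\eta}$, and $V\eta\in qH_2$. Restriction
to $qH_2$ therefore identifies its commutant with the commutant of $qMq$ on
$qH_2=\overline{qMqV\eta}$. A cyclic normal representation of a product of
matrix algebras is admissible, and (2) follows.
\end{proof}

We say that a $C^*$-algebra $F$ with $A\subset F\subset B_e$ is
\emph{admissible} if it has a separating family of representations whose
restrictions to $A$ are admissible.

\begin{prop}\label{finiteness}
Suppose that the union of the admissible subalgebras is dense in $B_e$.
Then for every $s\in S$ the subalgebra $\alpha_s(I_s)$ is hereditary, and
\begin{equation}\label{VaV}
V_saV_s^*=\alpha_s(h_sa)\quad\text{for }a\in A.
\end{equation}
If in addition $B_s\subset\overline{BI_s}$, then $(\alpha_s,L_s)$ is
reversible.
\end{prop}

\begin{proof}
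We drop the index $s$. Let $V=Wh^{1/2}$ be the polar decomposition, and
$z=W^*W$ the projection onto $\overline{IH}$. Then $Wa=\alpha(a)W$ for
$a\in A$, and hence $UU^*W=W$. So $v:=U^*W$ commutes with $A$ and satisfies
$W=Uv$ and $v^*v=z$. Since $v=vz=zv$, we have $vv^*\leq z$. Since
$vh^{1/2}ab=(Ua^*)^*\alpha(b)V$, we have $vI\subset B_e$.

We claim that $vv^*=z$. Let $a_0,a_1\in I$ be positive contractions with
$a_0a_1=a_1$, and put $D=\overline{a_1Aa_1}$. The contraction $va_0\in B_e$
commutes with $D$. Given $\varepsilon>0$, choose an admissible subalgebra $F$
and a contraction $x\in F$ with $\Vert x-va_0\Vert\leq\varepsilon$. Let
$\sigma$ be a representation of $F$ which is admissible on $A$. Put
$R=\sigma(D)''$, and let $P$ be the projection onto the essential space of
$\sigma(D)$. Because $D$ is hereditary, the essential parts of the
restrictions to $D$ of inequivalent irreducible representations of $A$ are
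irreducible and inequivalent, when they are not zero. Thus $R$ is a product
of type I factors, and $PR'$ is a product of matrix algebras.

By Kaplansky's density theorem,
$\Vert u\sigma(x)u^*-\sigma(x)\Vert\leq2\varepsilon$ for all unitaries
$u\in R$. Averaging over an amenable group of unitaries which generates
$R$, we obtain a contraction $y\in R'$ with
$\Vert y-\sigma(x)\Vert\leq2\varepsilon$. For contractions $d\in D$ we have
$(va_0d)^*va_0d=d^*d$, and so $\Vert d^*(x^*x-1)d\Vert\leq2\varepsilon$. It
follows that $\Vert P(y^*y-1)\Vert\leq6\varepsilon$. For a square matrix $k$,
the matrices $k^*k$ and $kk^*$ are unitarily equivalent. Hence
$\Vert P(yy^*-1)\Vert\leq6\varepsilon$, and
$$
\Vert\sigma(a_1(xx^*-1)a_1)\Vert\leq10\varepsilon.
$$
These representations $\sigma$ separate the points of $F$, so
$\Vert a_1(vv^*-1)a_1\Vert\leq12\varepsilon$. Therefore $vv^*a_1=a_1$. The
possible elements $a_1$ span a dense subspace of $I$, and the claim follows.

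Now $VaV^*=Uv(ha)v^*U^*=U(ha)U^*=\alpha(ha)$, which is (\ref{VaV}). Thus
$\alpha(I)=\overline{VAV^*}$, and this is hereditary because
$(VaV^*)b(VcV^*)=VaL(b)cV^*$.

Finally, suppose that $B_s\subset\overline{BI}$, and let $(u_\lambda)$ be an
approximate unit for $I$. Then $Uau_\lambda\to Ua$ for $a\in A$, so
$\alpha(aa^*)=\lim\alpha(au_\lambda a^*)\in\alpha(I)$.
\end{proof}

\section{Systems which admit a swap}\label{necessity}

We now prove the second half of Theorem~\ref{main}, so $S$ is a submonoid
of $G$. In a common realisation we identify $X_t$ with $\overline{AV_t}$, and
we put
$$
Y_t:=\overline{AU_t^*A},\qquad
F_t:=\overline{Y_tY_t^*}=U_t^*\,\overline{\alpha_t(A)A\alpha_t(A)}\,U_t.
$$
Then $Y_tY_r\subset Y_{rt}$ by (\ref{intertwine}), each $F_t$ is a
$C^*$-subalgebra of $B_e$, and $F_e=A$.

\begin{lemma}\label{F_t}
Let $\sigma$ be a representation of a $C^*$-subalgebra of $B$ which contains
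$A$ and $F_t$. If $\sigma\vert_{F_t}$ is irreducible, then $\sigma\vert_A$ is
admissible.
\end{lemma}

\begin{proof}
The map $b\mapsto\sigma(U_t^*bU_t)$ is an irreducible representation of the
hereditary subalgebra $\overline{\alpha_t(A)A\alpha_t(A)}$. It is therefore the
essential part of the restriction of an irreducible representation $\tau$
of $A$, and its space is $\overline{\tau(\alpha_t(A))H_\tau}$. Since
$aU_t^*bU_t=U_t^*\alpha_t(a)bU_t$, the representation $\sigma\vert_A$ is the
essential part of $\tau\circ\alpha_t$. Apply
Proposition~\ref{admissible}(1).
\end{proof}

\subsection{The case when $S$ is totally ordered}

Case (I) follows from the next result, in which neither (TC3) nor (SC2) is
assumed.

\begin{prop}\label{total}
If $G=S\cup S^{-1}$, then a system which has a common realisation is
reversible.
\end{prop}

\begin{proof}
Any two elements of $S$ have the form $r$ and $ur$ with $u\in S$, and
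$Y_r^*Y_{ur}\subset Y_u$ by (SC1). So every word of degree $g$ formed from
the $U_sa$ lies in some $\overline{Y_pY_q^*}$ with $p^{-1}q=g$. In particular
the $F_t$ span a dense subspace of $B_e$. Also $F_rF_{ur}\subset F_{ur}$.
Hence the $C^*$-algebras
$$
F=\overline{F_{t_0}+\dots+F_{t_n}},\qquad t_0=e,\quad t_{i+1}\in St_i,
$$
have dense union in $B_e$. Let $\sigma$ be an irreducible representation of
such an $F$, and $i$ the largest index with $\sigma(F_{t_i})\neq0$. Then
$\sigma(F_{t_i})$ is an ideal of $\sigma(F)$, so it acts irreducibly. By
Lemma~\ref{F_t}, $F$ is admissible.

Proposition~\ref{finiteness} now gives $X_qX_q^*\subset A$ for all $q$. Any two
elements of $S$ also have the form $r$ and $ru$, and
$X_r^*X_{ru}\subset X_u$. So every word of degree $s\in S$ formed from the
$aV_t$ lies in some
$$
\overline{X_{sq}X_q^*}=\overline{X_sX_qX_q^*}\subset X_s=\overline{X_sI_s}.
$$
The last assertion of Proposition~\ref{finiteness} completes the proof.
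\end{proof}

\subsection{The case when all $L_s$ are almost faithful}

\begin{prop}\label{faithful}
Under hypothesis \textup{(II)}, a system which admits a swap is reversible.
\end{prop}

\begin{proof}
Since $G=SS^{-1}$, finitely many right ideals $tS$ always intersect.
Consequently, given $g_0,\dots,g_n\in G$, there is $t\in S$ with $g_it\in S$
for all $i$.

\emph{Step 1: a common realisation.} We use the Fock representation at
infinity, a standard device, cf.~\cite{F, SY}. Let $\cT$ be the $C^*$-algebra
generated by the creation operators $\ell(\xi)$, $\xi\in X$, on the Hilbert
module $\bigoplus_{r\in S}X_r$. Let $Q_t$ be the projection onto
$\bigoplus_{r\in tS}X_r$, and put
$$
\cJ:=\{x\in\cT\mid\inf_t\Vert xQ_t\Vert=0\}.
$$
This is a closed left ideal. For $\xi\in X_s$ and $r\in S$ we have
$\ell(\xi)^*Q_{sr}=Q_r\ell(\xi)^*Q_{sr}$, and
$\ell(\xi)Q_t=Q_r\ell(\xi)Q_t$ if $t$ is chosen with $st\in rS$. So $\cJ$ is a
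two-sided ideal. For $a\in K_s$ we have
$(\ell(a)-\ell^{(s)}(\phi_s(a)))Q_s=0$, so $B:=\cT/\cJ$ is a quotient of
$A\rtimes_{\alpha,L}S$. As all $\phi_t$ are injective, $A$ embeds in $B$. Thus
$B$ is a common realisation.

\emph{Step 2: admissible subalgebras.} Consider a word $w$ in the creation
operators and their adjoints. Let $g_i$ be the degree of the subword formed
by its last $i$ letters, $0\leq i\leq n$. If all $g_it$ lie in $S$, then by
induction $w$ maps $X_t$ into $X_{g_nt}$, and acts on
$X_{tr}=X_t\otimes_AX_r$ as $w\vert_{X_t}\otimes1$ for every $r\in S$.

Let $x\in\cT$ be a finite sum of words of degree $e$, and choose one $t$ which
works for all these words and their adjoints. Every $y\in C^*(A,x)$ then
leaves $X_t$ invariant and acts on $X_{tr}$ as $y\vert_{X_t}\otimes1$. The
$\phi_r$ are injective, so $\Vert y+\cJ\Vert=\Vert y\vert_{X_t}\Vert$. Hence
the image $F$ of $C^*(A,x)$ in $B$ embeds in $\cL(X_t)$ by a map extending
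$\phi_t$. The representations of $\cL(X_t)$ on $X_t\otimes_AH_\tau$, for $\tau$
irreducible, form a separating family, so $F$ is admissible by
Proposition~\ref{admissible}(2). Therefore Proposition~\ref{finiteness}
applies, and it remains to prove that $B_s\subset\overline{BI_s}$.

\emph{Step 3: the support of $B_s$.} By (\ref{VaV}),
$J_t:=\overline{X_tX_t^*}\subset B$ is an ideal of $A$, and $X_t$ is a
$J_t$--$I_t$ imprimitivity bimodule. Induction gives a homeomorphism
$\gamma_t:\widehat{I_t}\to\widehat{J_t}$ between open subsets of the spectrum
$\widehat A$, see \cite[\S3.3]{RW}, and $\gamma_{rt}=\gamma_r\circ\gamma_t$ as
partial maps. Since $\phi_t$ is injective, $J_t$ is essential, so
$\widehat{J_t}$ is dense. By the Dauns--Hofmann theorem $h_t$ is a continuous
function on $\widehat A$, and $\widehat{I_t}=\{h_t>0\}$. The identity
$V_t^*h_rV_t=h_{rt}$ gives
\begin{equation}\label{cocycle}
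h_{rt}(\rho)=h_r(\gamma_t(\rho))h_t(\rho)\quad\text{for }\rho\in\widehat{I_t}.
\end{equation}

Let $Z=\overline{Z_n\cdots Z_1}$, where each $Z_i$ is $X_{r_i}$ or
$X_{r_i}^*$. Let $g_i$ be the degree of $Z_i\cdots Z_1$, with $g_0=e$, and
suppose that $g_n=s$. Then $\overline{Z^*Z}$ is an ideal of $A$, and its
spectrum $O$ is the domain of the corresponding composite
$\gamma_{r_n}^{\pm1}\circ\dots\circ\gamma_{r_1}^{\pm1}$. For $\tau\in O$, let
$\tau=\tau_0,\tau_1,\dots,\tau_n$ be the successive images, and put
$$
k_i(\tau):=\begin{cases}h_{r_i}(\tau_{i-1})&\text{if the $i$th factor is }X_{r_i},\\
h_{r_i}(\tau_i)^{-1}&\text{if the $i$th factor is }X_{r_i}^*.\end{cases}
$$
The function $k=k_1\cdots k_n$ is continuous and strictly positive on $O$.
Choose $t$ with all $g_it\in S$, and let
$\tau=\gamma_t(\rho)\in O\cap\widehat{J_t}$. By induction
$\tau_i=\gamma_{g_it}(\rho)$, and then (\ref{cocycle}) gives
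$k_i(\tau)=h_{g_it}(\rho)/h_{g_{i-1}t}(\rho)$. Hence
$$
k(\tau)=h_{st}(\rho)/h_t(\rho)=h_s(\tau).
$$
Since $O\cap\widehat{J_t}$ is dense in $O$, we have $h_s=k>0$ on all of $O$. So
$Z^*Z\subset I_s$, and $Z=\overline{ZI_s}$. The spaces $Z$ span a dense
subspace of $B_s$, and the proof is complete.
\end{proof}

\subsection{The case when all $L_s$ have dense range}

\begin{prop}\label{dense}
Under hypothesis \textup{(III)}, a system which admits a swap is reversible.
\end{prop}

\begin{proof}
Here $I_s=A$, so $\alpha_s$ is injective. By \cite[Theorem 2.1]{La}, when
$G=S^{-1}S$, an action of $S$ by injective endomorphisms of a unital
$C^*$-algebra is the restriction of an action of $G$ by automorphisms of a
larger $C^*$-algebra. Apply this to the unitisation of $A$, and take a
covariant representation $(\sigma,u)$ of the group action with $\sigma$
faithful. The essential space of $\sigma(A)$ is invariant under $u_s$ for
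$s\in S$, and the restrictions to it satisfy (SC1)--(SC2). So $A$ embeds in
$A\rtimes_{L,\alpha}S$, and the swap makes $B=A\rtimes_{\alpha,L}S$ a common
realisation in which the $U_s$ are isometries.

Given $r,t\in S$, choose $p,q\in S$ with $pr=qt$. For $b\in A$,
$$
U_rbU_t^*=U_p^*\alpha_{pr}(b)U_q\qquad\text{and}\qquad
U_r^*bU_r=U_{pr}^*\alpha_p(b)U_{pr}.
$$
The first identity gives $Y_r^*Y_t\subset\overline{Y_pY_q^*}$, so as before
the $F_t$ span a dense subspace of $B_e$. The second shows that they form a
directed family of algebras containing $A$. Each is admissible by
Lemma~\ref{F_t}. Since $\overline{BI_s}=B$, Proposition~\ref{finiteness}
gives the result.
\end{proof}

Propositions~\ref{swap_exists}, \ref{total}, \ref{faithful} and \ref{dense}
together prove Theorem~\ref{main}.

\section{Applications and examples}\label{applications}

\subsection{Three converses}

We begin with the setting of Larsen's theorem. A transfer operator for a
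unital endomorphism $\beta$ is non-degenerate in the sense of \cite{E} if
$\beta(L(1))=1$.

\begin{cor}\label{unital}
Let $S$ be a submonoid of $G=SS^{-1}$. Let $(A,S,\beta,L)$ be a system in
which $A$ and all $\beta_s$ are unital, and suppose that $A$ embeds in
$A\rtimes_{\beta,L}S$. Then there is a swap if and only if every
$\beta_s\circ L_s$ is surjective. If the $L_s$ are non-degenerate, then there
is a swap if and only if they are endomorphisms with
$\beta_s\circ L_s=\id$.
\end{cor}

\begin{proof}
The ideal $\ker\phi_s$ lies in $K_s$, so it maps to zero in the crossed
product. Hence (II) holds. Reversibility says that $\beta_s(I_s)=A$. Then
$I_s\cong A$ is unital, and so equals its dense ideal $L_s(A)$. This gives
the first assertion. If $L_s$ is non-degenerate, then
$\beta_s\circ L_s\circ\beta_s=\beta_s$. So surjectivity implies
$\beta_s\circ L_s=\id$, and then
$L_s(ab)=L_s(\beta_s(L_s(a))b)=L_s(a)L_s(b)$.
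\end{proof}

\begin{example}
In \cite[Proposition 4.1]{Lar} the multiplicative semigroup $\N^*$ acts on
$C(\Gamma)$, for suitable compact abelian groups $\Gamma$, by
$\beta_n(f)(x)=f(x^n)$, and $L_n$ averages over $n$th roots. These transfer
operators are faithful and non-degenerate. By Theorem~\ref{main} there is a
swap if and only if all $\beta_n$ are surjective, that is, if and only if
$\Gamma$ is torsion-free. So the case identified in \cite{Lar} is the only
one.
\end{example}

Case (III) of Theorem~\ref{main} is a converse to \cite[Theorem 4.7]{E} and
\cite[Proposition 3.4]{Lar}.

\begin{cor}
Let $S$ be a submonoid of $G=S^{-1}S$, and suppose that every $L_s$ has dense
range, as happens when $A$ is unital and $L_s(1)=1$. There is an isomorphism
$A\rtimes_\alpha S\cong A\rtimes_{\alpha,L}S$ which fixes $A$ and preserves
degrees if and only if every $\alpha_s$ has hereditary range.
\end{cor}

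Now let $\alpha$ be a single endomorphism with a transfer operator $L$.
Exel's original crossed product $\cO(K_1,X_1)$ is universal for
(TC1)--(TC3) at $s=1$ only, see \cite{BR, K2}. The algebra $C^*(A,\alpha)$ of
\cite{K2} is universal for (SC1) at $s=1$ together with $U^*Ua=a$ for
$a\in(\ker\alpha)^\perp$, and it always contains $A$. For these algebras no
hypothesis is needed.

\begin{cor}
Let $L$ be a transfer operator for an endomorphism $\alpha$ of a
$C^*$-algebra $A$. There is an isomorphism $C^*(A,\alpha)\cong\cO(K_1,X_1)$
which fixes $A$ and preserves degrees if and only if $\alpha(A)$ is
hereditary and $A=\overline{L(A)}+\ker\alpha$.
\end{cor}

\begin{proof}
If $(\alpha,L)$ is reversible, then $I_1=(\ker\alpha)^\perp$, and
Lemma~\ref{one_fibre} gives the isomorphism as in
Proposition~\ref{swap_exists}. Conversely, such an isomorphism gives a common
realisation over $\N$ with $U_n=U^n$ and $V_n=V^n$, and
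Proposition~\ref{total} applies.
\end{proof}

Neither requirement in the definition of a swap can be omitted.

\begin{example}
Let $A=\cO_2$, with generators $a_1,a_2$, and put
$\alpha(a)=\sum_ia_iaa_i^*$ and $L(a)=\frac12\sum_ia_i^*aa_i$. The resulting
system over $\N$ satisfies (I)--(III) and is not reversible. The operators
$R$ with $Ra=\alpha(a)R$ are the sums $\sum_ia_it_i$ with $t_i\in A'$. Conditions
(TC2)--(TC3) say that the $\sqrt2\,t_i$ form a Cuntz family, and
(SC1)--(SC2) say that the $t_i^*$ do. So both crossed products are
$A\otimes\cO_2$, with the same copy of $A$ and opposite gradings.

There is also an isomorphism which preserves degrees. Indeed,
$A\rtimes_\alpha\N=D\rtimes_\vartheta\Z$, where
$D=A\otimes M_{2^\infty}\cong\cO_2$ and $\vartheta=\operatorname{Ad}U$. The
crossed product is simple, so all non-zero powers of $\vartheta$ are outer.
Any two automorphisms of $\cO_2$ with this property are outer conjugate
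\cite{N}. Applying this to $\vartheta$ and $\vartheta^{-1}$ gives an
automorphism of $A\otimes\cO_2$ which reverses the grading.
\end{example}

\subsection{The case when $S$ is not totally ordered}

The next construction uses a higher-rank graph in the manner of \cite{KP}.
Its mechanism, several Cuntz--Krieger relations at one vertex, is that of
the separated graphs of \cite{AG}.

\begin{theo}\label{dichotomy}
For a cancellative abelian monoid $S$ with enveloping group $G$, the
following are equivalent.
\begin{enumerate}
\item[(a)] Every system over $S$ which admits a swap, and for which $A$
embeds in $A\rtimes_{\alpha,L}S$, is reversible.
\item[(b)] $G=S\cup(-S)$.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem~\ref{main} gives (b)$\Rightarrow$(a). For $x,x'\in G$, write
$x\leq x'$ if $x'-x\in S$, and $x\approx x'$ if $x\leq x'\leq x$. If (b) fails,
there are incomparable $s_0,s_1\in S$. Neither is invertible in $S$, so the
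elements $0,\pm s_0,\pm s_1$ lie in five different classes for $\approx$. Put
$$
\Omega:=\{x\in G\mid -s_i\leq x\leq s_j\text{ for some }i,j\}.
$$
This set is order-convex and $\Omega=-\Omega$. The classes of the $-s_i$ are
minimal in $\Omega$, and those of the $s_j$ are maximal.

\emph{The system.} Let $E$ be the directed graph with vertices
$w_0,w_1,m,m',v_0,v_1$ and the following ten edges: one from each $w_i$ to
each of $m,m'$, one from each of $m,m'$ to each $v_j$, a second edge from
$w_0$ to $m'$, and a second edge from $m'$ to $v_0$. For $x\in\Omega$ put
$$
E(x):=\begin{cases}\{w_i\}&\text{if }x\approx-s_i,\\
\{v_j\}&\text{if }x\approx s_j,\\
\{m,m'\}&\text{otherwise.}\end{cases}
$$
Let $\Lambda^0=\{(x,u)\mid x\in\Omega,\ u\in E(x)\}$. An \emph{arrow of degree
$r\in S$} from $(x,u)$ to $(x+r,u')$ is a path in $E$ from $u$ to $u'$,
possibly of length zero. We write $\Lambda^r$ for the set of arrows of degree
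$r$, and $\so,\ra$ for source and range. Arrows compose by concatenation. If
$x\leq x'\leq x''$ in $\Omega$, then a path from $E(x)$ to $E(x'')$ meets
$E(x')$ exactly once. So an arrow of degree $r+r'$ factors uniquely into
arrows of degrees $r$ and $r'$. Each $y\in\Lambda^0$ emits and receives at
most five arrows of each degree.

Assign isometries on $\ell^2$ with mutually orthogonal ranges to the edges
of $E$, and let $T_\lambda$ be their product along the arrow $\lambda$. Distinct
arrows $\lambda,\mu$ with the same degree and range satisfy
$T_\lambda^*T_\mu=0$. Let $\cK=\cK(\ell^2)$ and $A=c_0(\Lambda^0,\cK)$, and define
\begin{align*}
\alpha_r(a)(y)&=\sum_{\lambda\in\Lambda^r,\ \ra(\lambda)=y}
T_\lambda a(\so(\lambda))T_\lambda^*,\\
L_r(a)(y)&=\sum_{\lambda\in\Lambda^r,\ \so(\lambda)=y}
T_\lambda^*a(\ra(\lambda))T_\lambda.
\end{align*}
By orthogonality and unique factorisation, $(A,S,\alpha,L)$ is a system. It
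is not reversible: evaluation at $(0,m')$ maps $\alpha_{s_0}(A)$ onto
$\{T_\lambda kT_\lambda^*+T_\mu kT_\mu^*\mid k\in\cK\}$ for two arrows
$\lambda\neq\mu$, and this subalgebra is not hereditary.

\emph{The crossed products.} Let $C$ be the universal $C^*$-algebra generated
by elements $t_\lambda$ such that the $p_y:=t_y$ for $y\in\Lambda^0$ are mutually
orthogonal projections, $t_{\lambda\mu}=t_\lambda t_\mu$ for composable arrows,
and for all $r\in S$ and $\lambda,\mu\in\Lambda^r$
\begin{equation}\label{CK}
t_\lambda^*t_\mu=\delta_{\lambda,\mu}\,p_{\so(\lambda)},\qquad
p_{\ra(\lambda)}=\sum_{\nu\in\Lambda^r,\ \ra(\nu)=\ra(\lambda)}t_\nu t_\nu^*.
\end{equation}
A non-degenerate representation of $A$ has the form
$\pi(a)=\sum_yp_y\otimes a(y)$ on $H\otimes\ell^2$. An operator $R$ satisfies
$R\pi(a)=\pi(\alpha_r(a))R$ for all $a$ exactly when
$$
R=\sum_{\lambda\in\Lambda^r}t_\lambda\otimes T_\lambda,\qquad
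t_\lambda\in p_{\ra(\lambda)}B(H)p_{\so(\lambda)};
$$
the coefficients are determined by
$t_\lambda\otimes1=(p_{\ra(\lambda)}\otimes T_\lambda^*)R$. A family of such
operators is multiplicative in $r$ exactly when
$t_{\lambda\mu}=t_\lambda t_\mu$. The map
$a\mapsto(a(\ra(\lambda))T_\lambda)_\lambda$ identifies $X_r$ with a direct sum
of copies of $\cK$ indexed by $\Lambda^r$, on which $A$ acts by compact
operators. So $K_r$ is the ideal supported on $\ra(\Lambda^r)$, while $I_r$ is
the ideal supported on $\so(\Lambda^r)$. Comparing coefficients, we find that
(TC2) and (TC3) are the two relations (\ref{CK}), and that (SC1) and (SC2)
are the same relations for the $t_\lambda^*$ with all arrows reversed.

The map $x\mapsto-x$, together with the symmetry of $E$ which exchanges $w_i$
and $v_i$ and reverses the edges, reverses the arrows and preserves their
degrees. Let $\iota$ be the induced involution of $\Lambda^0$. We conclude that
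both crossed products are isomorphic to $C\otimes\cK$. The element of $A$
with value $k$ at $y$ and zero elsewhere becomes $p_y\otimes k$ in
$A\rtimes_{\alpha,L}S$, and $p_{\iota(y)}\otimes k$ in $A\rtimes_{L,\alpha}S$.

\emph{The embedding.} Partition the edges of $E$ into six sets: for each $i$
and each $u\in\{m,m'\}$ the edges from $w_i$ to $u$, and for each $j$ the edges
into $v_j$. Assign isometries on $\ell^2$ to the edges so that the range
projections within each set add up to $1$, and let $W_\lambda$ be their product
along $\lambda$. With $e_{y,y'}$ the matrix units on $\ell^2(\Lambda^0)$, the
operators $e_{\ra(\lambda),\so(\lambda)}\otimes W_\lambda$ satisfy the relations
of $C$. Hence all $p_y$ are non-zero, and $A$ embeds.

\emph{The swap.} Put $p=p_{(-s_0,w_0)}$ and $p'=p_{(-s_1,w_1)}$. The relations
(\ref{CK}) in degrees $s_0$ and $s_1$ give Murray--von Neumann equivalences
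$$
p\sim p_{(0,m)}\sim p'\sim p_{(0,m')}\sim p\oplus p.
$$
Given $(x,u)\in\Lambda^0$, choose $i$ with $-s_i\leq x$. By (\ref{CK}) in degree
$x+s_i$, the projection $p_{(x,u)}$ is a non-empty finite sum of projections
equivalent to $p$ or $p'$. So all the $p_y$ are equivalent. Choose $u_y\in C$
with $u_y^*u_y=p_{\iota(y)}$ and $u_yu_y^*=p_y$. Then $\sum_yu_y$ converges
strictly to a unitary multiplier of $C$, and conjugation by it gives an
isomorphism $A\rtimes_{L,\alpha}S\to A\rtimes_{\alpha,L}S$ which fixes $A$.

Finally, let $1_y\in M(A)$ be the unit of the summand at $y$. If $B$ is either
crossed product, then its subspace of degree $g$ is the closed span of the
spaces $1_{(x+g,u')}B1_{(x,u)}$. Thus every isomorphism which fixes $A$
preserves degrees. We have found a swap, and (a) fails.
\end{proof}

\begin{remark}
The Ore conditions in (II) and (III) cannot be dropped either. Let $S$ be
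the free monoid on $s_0,s_1$, and take the Cayley graph of the free group,
with edges $x\to s_ix$ of degree $s_i$. Replace the vertex $e$ and its four
edges by the graph $E$, where $w_i=s_i^{-1}$ and $v_j=s_j$. Let the arrows be
the paths of the resulting graph, and assign the isometry $1$ to the edges
outside $E$. Every vertex emits and receives arrows of every degree, so all
$L_r$ are surjective and almost faithful. The argument above, with the
automorphism $s_i\mapsto s_i^{-1}$ in place of $x\mapsto-x$, gives a swap for
this system, which is not reversible.
\end{remark}

\end{document}
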